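\documentclass[11pt]{amsart}

\usepackage{lmodern}
\usepackage{microtype}
\usepackage{mathrsfs}
\usepackage{hyperref}
\usepackage{amsrefs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\DeclareMathOperator{\mre}{Re}
\newcommand{\sigmac}{\sigma_{\mathrm{c}}}
\newcommand{\sigmaa}{\sigma_{\mathrm{a}}}

\begin{document}
\title{The optimal range in Carlson's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $0<p<\infty$, and suppose that a Dirichlet series continues analytically to the right half-plane with uniformly bounded $p$th means on vertical lines. We prove that it belongs to $\mathscr{H}^p$, and that its $q$th mean value on the line $\mre s=\sigma$ is forced to exist if and only if $q(1-2\sigma)<p$ or $q(1-2\sigma)=p\geq2$. We also find the best bound for its abscissa of convergence, and the exact growth condition under which the uniformity in the hypothesis can be dropped.
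\end{abstract}

\maketitle

\section{Introduction}
Let $0<p<\infty$. The Hardy space $\mathscr{H}^p$ is obtained by completing the Dirichlet polynomials with respect to the (quasi-)norm
\[\|P\|_p=\left(\lim_{T\to\infty}\frac{1}{2T}\int_{-T}^T|P(it)|^p\,dt\right)^{1/p}.\]
Its elements are Dirichlet series $f(s)=\sum_{n\geq1}a_nn^{-s}$ that converge absolutely in $\mathbb{C}_{1/2}$, where $\mathbb{C}_\kappa=\{s=\sigma+it:\sigma>\kappa\}$. When $f$ happens to continue analytically to $\mathbb{C}_0$, we would like to recover the norms of the translates $H_\sigma f(s)=f(s+\sigma)$ from the mean values
\begin{equation}\label{eq:means}
M_q^q(\sigma,f)=\lim_{T\to\infty}\frac{1}{2T}\int_{-T}^T|f(\sigma+it)|^q\,dt.
\end{equation}
We say that $M_q(\sigma,f)$ \emph{exists} if this limit exists and is finite.

\begin{definition}
Let $\mathscr{D}$ be the set of Dirichlet series that converge at some point and continue analytically to $\mathbb{C}_0$. Put
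\[[f]_{p,\sigma}=\left(\sup_{T\geq1}\frac{1}{2T}\int_{-T}^T|f(\sigma+it)|^p\,dt\right)^{1/p}.\]
The \emph{Carlson class} $\mathscr{C}^p$ consists of the $f$ in $\mathscr{D}$ with $\sup_{\sigma>0}[f]_{p,\sigma}<\infty$.
\end{definition}

Carlson~\cite{Carlson1922} (see also \cite{Titchmarsh1958}*{\S9.51}) proved that $M_2(\sigma,f)$ exists for every $\sigma>0$ if $f$ is in $\mathscr{C}^2$. Brevig and Kouroupis~\cite{BK2025}*{Theorem~1} extended this to $M_p(\sigma,f)$ and $\mathscr{C}^p$ for $1\leq p<\infty$, and showed that $\mathscr{C}^p$ is then contained in $\mathscr{H}^p$. Andersson~\cite{Andersson2026} has since studied Littlewood--Paley and Jensen formulas under the same condition, again for $p\geq1$.

Our main result covers every $p>0$ and allows the exponent $q$ in the conclusion to differ from the exponent $p$ in the hypothesis. We write $\sigmac(f)$ and $\sigmaa(f)$ for the abscissas of convergence and absolute convergence.

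\begin{theorem}\label{thm:main}
Let $0<p<\infty$, let $f$ be in $\mathscr{C}^p$, and let $0<q,\sigma<\infty$.
\begin{enumerate}
\item[(i)] The mean value $M_p(\sigma,f)$ exists, and its logarithm is a decreasing and convex function of $\sigma$. Moreover, $f$ is in $\mathscr{H}^p$ and
\[\|f\|_p=\lim_{\sigma\to0^+}M_p(\sigma,f).\]
\item[(ii)] The mean value $M_q(\sigma,f)$ exists and equals $\|H_\sigma f\|_q$ whenever
\begin{equation}\label{eq:range}
q(1-2\sigma)<p\qquad\text{or}\qquad q(1-2\sigma)=p\geq2.
\end{equation}
\item[(iii)] We have $[f]_{q,\sigma}<\infty$ whenever
\begin{equation}\label{eq:range2}
q(1-2\sigma)<p\qquad\text{or}\qquad q(1-2\sigma)=p\geq1.
\end{equation}
\item[(iv)] We have $\sigmac(f)\leq\max\left(0,\frac{1-p}{2}\right)$.
\end{enumerate}
\end{theorem}

For $p\geq1$, part (i) is the theorem of Brevig and Kouroupis, and for $p\geq2$, part (iv) is due to Titchmarsh~\cite{Titchmarsh1958}*{\S9.55}. The open range $q(1-2\sigma)<p$ is the one suggested by the convexity arguments used for the Riemann zeta function, where fractional moments were treated by Ingham and Davenport (see \cite{Titchmarsh1986}*{Chapter~VII}). Those arguments do not reach the critical curve $q(1-2\sigma)=p$, because $f$ need not be bounded in $\mathbb{C}_{1/2}$.

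For example, Carlson's original hypothesis already implies that the fourth moment exists on the line $\mre s=1/4$. It does not imply this on any line further to the left. In fact, a single function shows that none of the ranges in Theorem~\ref{thm:main} can be enlarged.

\begin{theorem}\label{thm:sharp}
For every $0<p<\infty$ there is $f$ in $\mathscr{C}^p$ such that, for all $0<q,\sigma<\infty$,
\begin{enumerate}
\item[(i)] $M_q(\sigma,f)$ exists if and only if \eqref{eq:range} holds,
\item[(ii)] $[f]_{q,\sigma}<\infty$ if and only if \eqref{eq:range2} holds,
\item[(iii)] if $p<1$, then the Dirichlet series diverges at $s=(1-p)/2$.
\end{enumerate}
\end{theorem}

There are thus three regimes on the critical curve. The means converge if $p\geq2$, they are bounded but may diverge if $1\leq p<2$, and they may be unbounded if $p<1$. The negative assertions here rest on Harper's solution of Helson's conjecture~\cite{Harper2020}. For $p\geq1$, the bound in Theorem~\ref{thm:main}~(iv) is attained by $\sum_{j\geq1}j^{-2}2^{-js}$. The line $\sigma=0$ must be excluded even for bounded $f$, by work of Saksman and Seip~\cite{SS2009}.

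Our examples are sums of vertically translated blocks of the zeta function. Such sums were used by Brevig and Kouroupis~\cite{BK2026}*{Theorem~6}, who were inspired by Bohr, in a study of how order and convergence affect the mean square of elements of $\mathscr{H}^2$. The additional task here is to keep the $p$th means bounded.

We turn next to the hypothesis. The natural weakening of it is
\begin{equation}\label{eq:limsup}
\sup_{\sigma>0}\limsup_{T\to\infty}\frac{1}{2T}\int_{-T}^T|f(\sigma+it)|^p\,dt<\infty,
\end{equation}
which is necessary for the conclusion of Theorem~\ref{thm:main}~(i). It is remarked in \cite{BK2025}*{Section~2} that \eqref{eq:limsup} is sufficient if $p\geq1$ and $f$ has finite order in $\mathbb{C}_\kappa$ for every $\kappa>0$.

\begin{theorem}\label{thm:weak}
Let $0<p<\infty$ and let $f$ be in $\mathscr{D}$.
\begin{enumerate}
\item[(a)] If the quantity
\[L=\liminf_{|I|\to\infty}\,\sup_{\sigma>0}\frac{1}{|I|}\int_I|f(\sigma+it)|^p\,dt\]
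is finite, where $I$ runs over all bounded intervals, then $f$ is in $\mathscr{H}^p$ and $\|f\|_p^p\leq L$.
\item[(b)] Suppose that \eqref{eq:limsup} holds, and that for every $\kappa>0$ there are $C,\gamma>0$ such that $\log|f(s)|\leq Ce^{\gamma|t|}$ in $\mathbb{C}_\kappa$. Then (i) and (iv) of Theorem~\ref{thm:main} hold, and so do (ii) and (iii) when $q(1-2\sigma)<p$.
\end{enumerate}
\end{theorem}

Part (a) requires no growth condition and only one sequence of intervals, located anywhere. It is in the spirit of Ramachandra's lower bounds for means over short intervals~\cite{Ramachandra1980}. One might hope that the growth condition in (b) is also superfluous. It turns out to be best possible.

\begin{theorem}\label{thm:growth}
Let $0<p<\infty$ and let $\omega\colon[0,\infty)\to[1,\infty)$ increase to $\infty$. There is $f$ in $\mathscr{D}$ satisfying \eqref{eq:limsup} and
\[\log|f(s)|\leq Ce^{|t|\omega(|t|)}\qquad(s\in\mathbb{C}_0),\]
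such that $f$ is not in $\mathscr{H}^r$ for any $r>0$, and $M_p(\sigma,f)$ fails to exist for all sufficiently small $\sigma>0$.
\end{theorem}

\subsection*{Organization}
Section~\ref{sec:existence} introduces a decomposition into smooth blocks and uses it to prove Theorem~\ref{thm:main}. The examples of Theorem~\ref{thm:sharp} are constructed in Section~\ref{sec:optimality}, and Section~\ref{sec:weak} deals with Theorems~\ref{thm:weak} and~\ref{thm:growth}. The letters $C$ and $c$ denote positive constants whose values may change from line to line.

\section{The existence of mean values}\label{sec:existence}
We first list the known results to be used. If a Dirichlet series $P$ has absolutely summable coefficients, then almost periodicity gives
\begin{equation}\label{eq:ap}
\lim_{|I|\to\infty}\frac{1}{|I|}\int_I|P(it)|^p\,dt=\|P\|_p^p.
\end{equation}
For a Dirichlet polynomial $P$ and any $0<p<\infty$, the function $\sigma\mapsto\log\|H_\sigma P\|_p$ is decreasing and convex (see \cite{BP2021}*{Section~3}). We also need the mean value theorem \cite{MV1974}, in the form
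\begin{equation}\label{eq:mv}
\frac{1}{2T}\int_{-T}^T\Big|\sum_{n\leq N}b_nn^{-it}\Big|^2\,dt\leq C\left(1+\frac{N}{T}\right)\sum_{n\leq N}|b_n|^2.
\end{equation}

An element of $\mathscr{H}^p$ is determined by its Dirichlet series, and if $k\geq2/p$ is an integer, then
\begin{equation}\label{eq:helson}
\sum_{n=1}^\infty\frac{|a_n|^2}{d_k(n)}\leq\|f\|_p^2,
\end{equation}
where $d_k$ is the $k$-fold divisor function. This is due to Helson~\cite{Helson2006} for $k=2$, and we refer to \cites{BBSS2019,BBSSZ2018} for the general case. In particular, the coefficients are continuous functionals on $\mathscr{H}^p$, and
\begin{equation}\label{eq:coeff}
\sum_{n=1}^\infty|a_n|^2n^{-\varepsilon}<\infty\qquad\text{for every $f$ in $\mathscr{H}^p$ and $\varepsilon>0$.}
\end{equation}

\begin{lemma}[Brevig and Perfekt~\cite{BP2021}*{Lemma~3.1}]\label{lem:bp}
Let $0<p<\infty$. If the translates $H_\sigma f$, $\sigma>0$, of a Dirichlet series $f$ form a bounded subset of $\mathscr{H}^p$, then $f$ is in $\mathscr{H}^p$ and $H_\sigma f\to f$ in $\mathscr{H}^p$ as $\sigma\to0^+$.
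\end{lemma}

The formulation in \cite{BP2021} also asks that the power series associated with $f$ converge in $\mathbb{D}^\infty\cap\ell^2$. This is automatic: apply \eqref{eq:helson} to $H_\sigma f$, let $\sigma\to0^+$, and use the Cauchy--Schwarz inequality.

Whenever we prove that a mean value exists, it will be by the next lemma.

\begin{lemma}\label{lem:approx}
Let $f$ be in $\mathscr{D}$, let $0<q,\sigma<\infty$, and let $(I_k)$ be intervals with $|I_k|\to\infty$. Let $(P_J)$ be Dirichlet series with absolutely summable coefficients that converge coefficientwise to $H_\sigma f$. If
\[\varepsilon_J=\limsup_{k\to\infty}\left(\frac{1}{|I_k|}\int_{I_k}|f(\sigma+it)-P_J(it)|^q\,dt\right)^{1/q}\]
tends to $0$ as $J\to\infty$, then $P_J\to H_\sigma f$ in $\mathscr{H}^q$ and
\[\lim_{k\to\infty}\frac{1}{|I_k|}\int_{I_k}|f(\sigma+it)|^q\,dt=\|H_\sigma f\|_q^q.\]
\end{lemma}
\begin{proof}
With $\nu=\min(q,1)$, the $\nu$th power of an $L^q$ norm is subadditive. By \eqref{eq:ap}, we get $\|P_J-P_{J'}\|_q^\nu\leq\varepsilon_J^\nu+\varepsilon_{J'}^\nu$. Hence $(P_J)$ converges in $\mathscr{H}^q$, and the limit is $H_\sigma f$ because the coefficients are continuous. Similarly, the $\nu$th power of the $L^q$ mean of $f(\sigma+it)$ over $I_k$ differs from $\|P_J\|_q^\nu$ by at most $\varepsilon_J^\nu+o(1)$ as $k\to\infty$.
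\end{proof}

For a function $u$ on $\mathbb{R}$, we write $[u]_p^p=\sup_{T\geq1}\frac{1}{2T}\int_{-T}^T|u(t)|^p\,dt$. Enlarging the interval of integration shows that
\begin{equation}\label{eq:shift}
[u(\cdot+y)]_p^p\leq(1+|y|)[u]_p^p.
\end{equation}
If $f$ is analytic in $\mathbb{C}_0$, then the sub-mean value property of $|f|^p$ yields
\begin{equation}\label{eq:point}
|f(s)|^p\leq C_\kappa(1+|t|)\sup_{x>0}[f]_{p,x}^p\qquad(\sigma\geq\kappa>0).
\end{equation}

For the rest of this section, $f$ is in $\mathscr{C}^p$. Let $\psi$ be smooth with compact support, and put $\Psi(z)=\int\psi(u)e^{uz}\,du$. For every $\delta>0$, we have
\begin{equation}\label{eq:perron}
\sum_{n=1}^\infty\frac{a_n}{n^s}\psi(\log n-j)=\int_{-\infty}^\infty f(\delta+it+iy)\,e^{j(\delta-\sigma+iy)}\,\Psi(\delta-\sigma+iy)\,\frac{dy}{2\pi}.
\end{equation}
Indeed, this is Fourier inversion if $\delta>\sigmaa(f)$. The line of integration can then be moved, by \eqref{eq:point} and the rapid decay of $\Psi$ in vertical strips.

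Fix a smooth function $0\leq\phi\leq1$, with compact support in $(-1,1)$, such that $\sum_{j\in\mathbb{Z}}\phi(u-j)=1$ for all $u$. For $j\geq0$ and $\delta>0$, we define
\[f_j(s)=\sum_{n=1}^\infty\frac{a_n}{n^s}\phi(\log n-j)\qquad\text{and}\qquad F_\delta(t)=\int_{-\infty}^\infty\frac{|f(\delta+it+iy)|}{(1+|y|)^{3/\min(p,1)}}\,dy.\]
The point of the following lemma is that one function $F_\delta$ controls all the blocks $f_j$.

\begin{lemma}\label{lem:blocks}
If $0<\delta<1$ and $\sigma>0$, then
\begin{equation}\label{eq:block}
|f_j(\sigma+it)|\leq Ce^{(\delta-\sigma)j}F_\delta(t),
\end{equation}
where $C$ depends only on $p$ and on an upper bound for $\sigma$. We have $[F_\delta]_p<\infty$, and $[F_\delta]_p\leq2[f]_{p,\delta}$ if $p\geq1$. Moreover, $f=\sum_{j\geq0}f_j$ in $\mathbb{C}_0$.
\end{lemma}
\begin{proof}
The estimate \eqref{eq:block} follows from \eqref{eq:perron} with $\psi=\phi$. If $p\geq1$, the bound for $[F_\delta]_p$ follows from Minkowski's inequality and \eqref{eq:shift}. If $p<1$, we split the integral into unit intervals and use the sub-mean value property to get
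\begin{align*}
F_\delta(t)^p&\leq C\sum_{m\in\mathbb{Z}}(1+|m|)^{-3}\max_{|y-m|\leq1/2}|f(\delta+it+iy)|^p\\
&\leq C_\delta\sum_{m\in\mathbb{Z}}(1+|m|)^{-3}\int_{\delta/2}^{3\delta/2}\int_{m-1}^{m+1}|f(x+it+iy)|^p\,dy\,dx.
\end{align*}
By \eqref{eq:shift}, $[F_\delta]_p^p$ is at most a constant times $\sum_m(1+|m|)^{-2}$.

Finally, $F_\delta$ is locally bounded by \eqref{eq:point}. Hence $\sum_jf_j$ converges locally uniformly in $\mathbb{C}_0$, and its sum is $f$ in the half-plane of absolute convergence.
\end{proof}

The next estimate handles the critical curve when $1\leq p<2$. Its proof exploits the identity $e^{2\pi in}=1$ for integers $n$.

\begin{lemma}\label{lem:integer}
If $p\geq1$, $0<\sigma<1$, and $|t|\leq e^j$, then $|f_j(\sigma+it)|\leq Ce^{(1/2-\sigma)j}$, with $C$ independent of $j$ and $t$.
\end{lemma}
\begin{proof}
The left-hand side of \eqref{eq:perron} is still $f_j(s)$ if we take $\psi(u)=\phi(u)\exp(2\pi ie^{u+j})$. For this choice,
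\[\Psi(x+iy)=\int_{-1}^1\phi(u)e^{xu}\exp\big(i(2\pi e^{u+j}+yu)\big)\,du.\]
Let $|x|\leq1$. The second derivative of the phase is at least $2\pi e^{j-1}$, so van der Corput's lemma gives $|\Psi(x+iy)|\leq Ce^{-j/2}$. If $|y|\geq4\pi e^{j+1}$, then the first derivative of the phase has modulus at least $|y|/2$ and the higher derivatives are at most $|y|/2$. Three integrations by parts then give $|\Psi(x+iy)|\leq C|y|^{-3}$. Consequently,
\[|\Psi(x+iy)|\leq Ce^{-j/2}(1+e^{-j}|y|)^{-3}\]
for all $y$. Since $|t|\leq e^j$, the integral of $|f(\delta+it+iy)|$ over $|y|\leq2^me^j$ is at most $2^{m+2}e^j[f]_{p,\delta}$ for every $m\geq0$. Inserting these bounds in \eqref{eq:perron}, we obtain
\[|f_j(\sigma+it)|\leq Ce^{(\delta-\sigma+1/2)j}[f]_{p,\delta},\]
with $C$ independent of $0<\delta<1$. It remains to let $\delta\to0^+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We put $S_J=f_0+\cdots+f_J$. Lemma~\ref{lem:approx} will be applied with $P_J=H_\sigma S_J$ and $I_k=[-T_k,T_k]$, for an arbitrary sequence $T_k\to\infty$.

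\emph{Part (i).} Lemma~\ref{lem:blocks} with $\delta<\sigma$ shows that $[f-S_J]_{p,\sigma}\to0$. By Lemma~\ref{lem:approx}, $M_p(\sigma,f)$ exists and
\[M_p(\sigma,f)=\|H_\sigma f\|_p=\lim_{J\to\infty}\|H_\sigma S_J\|_p.\]
Monotonicity and convexity are inherited from the polynomials $S_J$. Since $M_p(\sigma,f)\leq[f]_{p,\sigma}$, the remaining claims follow from Lemma~\ref{lem:bp}.

\emph{Parts (ii) and (iii) when $q(1-2\sigma)<p$.} We claim that there is $\eta>0$ with
\begin{equation}\label{eq:decay}
[f_j]_{q,\sigma}\leq Ce^{-\eta j}.
\end{equation}
If $q\leq p$, this follows from \eqref{eq:block} and H\"older's inequality. Let $q>p$. Since $f$ is in $\mathscr{H}^p$, the Cauchy--Schwarz inequality and \eqref{eq:coeff} give
\begin{equation}\label{eq:sup}
|f_j(\sigma+it)|\leq C_\delta e^{(1/2+\delta-\sigma)j}.
\end{equation}
Put $\theta=1-p/q$, so that $0<\theta<\min(1,2\sigma)$. A geometric mean of \eqref{eq:block} and \eqref{eq:sup} is
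\[|f_j(\sigma+it)|\leq C_\delta e^{(\delta+\theta/2-\sigma)j}F_\delta(t)^{p/q},\]
and \eqref{eq:decay} follows on taking $\delta$ small. Hence $[f]_{q,\sigma}<\infty$ and $[f-S_J]_{q,\sigma}\to0$, so Lemma~\ref{lem:approx} applies.

\emph{Parts (ii) and (iii) when $q(1-2\sigma)=p\geq1$.} Here $0<\sigma<1/2$. Let $F=\liminf_{m\to\infty}F_{1/m}$. By Lemma~\ref{lem:blocks} and Fatou's lemma, $[F]_p<\infty$ and
\[|f_j(\sigma+it)|\leq Ce^{-\sigma j}F(t).\]
We now use the splitting argument of Hedberg~\cite{Hedberg1972}. Suppose that, at some point $t$,
\begin{equation}\label{eq:eps}
|f_j(\sigma+it)|\leq\varepsilon e^{(1/2-\sigma)j}\qquad\text{for all }j>J.
\end{equation}
Using \eqref{eq:eps} when $e^{j/2}\leq F(t)/\varepsilon$ and the preceding bound otherwise, we sum two geometric series and find that
\begin{equation}\label{eq:hedberg}
|f(\sigma+it)-S_J(\sigma+it)|\leq C\varepsilon^{2\sigma}F(t)^{1-2\sigma}=C\varepsilon^{2\sigma}F(t)^{p/q}.
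\end{equation}

If $p\geq2$, then $\sum_n|a_n|^2<\infty$ by \eqref{eq:helson}. The Cauchy--Schwarz inequality shows that \eqref{eq:eps} holds for all $t$ with
\[\varepsilon=C\Big(\sum_{n>e^J}|a_n|^2\Big)^{1/2}.\]
Therefore $[f-S_J]_{q,\sigma}\to0$ by \eqref{eq:hedberg}, which proves both (ii) and (iii).

If $1\leq p<2$, fix $T\geq1$ and take $J=\lfloor\log T\rfloor$. By Lemma~\ref{lem:integer}, \eqref{eq:eps} holds for $|t|\leq T$ with $\varepsilon$ independent of $T$. So the $L^q$ mean of $f-S_J$ over $[-T,T]$ is bounded independently of $T$. For $j\leq J$, the $L^2$ mean of $f_j(\sigma+it)$ over $[-T,T]$ is at most $C_\delta e^{(\delta-\sigma)j}$, by \eqref{eq:mv} and \eqref{eq:coeff}. Together with \eqref{eq:sup}, this gives
\[\left(\frac{1}{2T}\int_{-T}^T|f_j(\sigma+it)|^q\,dt\right)^{1/q}\leq C_\delta e^{(\delta-\sigma+\max(0,1/2-1/q))j}.\]
Since $1/2-1/q-\sigma=(p/2-1)/q<0$, the right-hand side is summable in $j$ for small $\delta$. This proves (iii).

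\emph{Part (iv).} If $\sigma>\max(0,(1-p)/2)$, then \eqref{eq:decay} holds with $q=1$. Let $m$ be an integer with $e^{j-1}\leq m\leq e^{j+1}$. Let $v$ be the trapezoidal function that equals $1$ on $[j-1,\log m]$ and has support $[j-2,\log(m+1)]$. The transform $\widehat v(y)=\int v(u)e^{iuy}\,du$ satisfies $|\widehat v(y)|\leq C\min(1,|y|^{-1},e^jy^{-2})$. Fourier inversion and a dyadic splitting of the integral give
\[\Big|\sum_{n\leq m}\frac{a_n}{n^\sigma}\phi(\log n-j)\Big|=\Big|\int_{-\infty}^\infty f_j(\sigma+iy)\widehat v(y)\,\frac{dy}{2\pi}\Big|\leq C(j+1)[f_j]_{1,\sigma}.\]
Every partial sum of $f_j(\sigma)$ is thus bounded by $C(j+1)e^{-\eta j}$. This is summable in $j$, so $\sum_na_nn^{-\sigma}$ converges by dominated convergence.
\end{proof}

\section{Optimality of the range}\label{sec:optimality}
The first lemma reduces membership in $\mathscr{C}^p$ to estimates on the imaginary axis. The Poisson kernel computation is taken from \cite{BK2025}*{Section~3}.

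\begin{lemma}\label{lem:sum}
Let $0<p<\infty$.
\begin{enumerate}
\item[(a)] Every Dirichlet polynomial $B$ satisfies $[B]_{p,\sigma}\leq C_p[B]_{p,0}$ for $\sigma>0$.
\item[(b)] Let $(B_k)$ be Dirichlet polynomials with disjoint supports and coefficients bounded by $1$. If $\sup_K[\sum_{k\leq K}B_k]_{p,0}<\infty$, then $\sum_kB_k$ converges locally uniformly in $\mathbb{C}_0$ to an element of $\mathscr{C}^p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathcal{P}_x(y)=x/(\pi(x^2+y^2))$. The bounded subharmonic function $|B|^p$ is majorized by its Poisson integral, and $\mathbf{1}_{[-T,T]}/(2T)\leq\pi\mathcal{P}_T$. Hence, for $T\geq1$,
\[\frac{1}{2T}\int_{-T}^T|B(\sigma+it)|^p\,dt\leq\pi\int_{-\infty}^\infty|B(iy)|^p\,\mathcal{P}_{T+\sigma}(y)\,dy\leq C[B]_{p,0}^p,\]
where the last step is a dyadic splitting. In (b), the series converges in $\mathbb{C}_1$, and its partial sums are locally uniformly bounded in $\mathbb{C}_0$ by (a) and \eqref{eq:point}. The claim follows from Vitali's theorem and (a).
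\end{proof}

Fix a smooth function $0\leq w\leq1$, with compact support in $(1,2)$ and $w(3/2)=1$. Our building blocks are
\[g_N(s)=N^{-1/2}\sum_{n=1}^\infty w(n/N)n^{-s}.\]
We need the following consequence of Harper's theorem \cite{Harper2020}: if $1\leq r<2$, then
\begin{equation}\label{eq:harper}
\Big\|\sum_{n\leq x}n^{-s}\Big\|_r\leq C_r\frac{\sqrt{x}}{(\log\log x)^{1/4}}\qquad(x\geq3).
\end{equation}
The left-hand side is the $L^r$ norm of a partial sum of a Steinhaus random multiplicative function, which is how the result is stated in \cite{Harper2020}.

\begin{lemma}\label{lem:g}
The following hold for $0\leq\sigma\leq1$ and all large $N$.
\begin{enumerate}
\item[(a)] $|g_N(\sigma+it)|\geq c_0N^{1/2-\sigma}$ for $|t|\leq1$, where $c_0>0$ is a constant.
\item[(b)] $|g_N(\sigma+it)|\leq C_AN^{1/2}(1+|t|)^{-A}$ for $|t|\leq N$ and every $A>0$.
\item[(c)] $\frac{1}{2T}\int_{-T}^T|g_N(it)|^{2k}\,dt\leq C_k(\log N)^{k^2-1}$ for integers $k\geq1$ and $T\geq N^k$.
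\item[(d)] $\|g_N\|_r\to0$ as $N\to\infty$, for every $0<r<2$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), note that $\mre(n/N)^{-it}\geq\cos\log2>1/2$ when $N<n<2N$ and $|t|\leq1$. For (b), we may assume that $A\geq2$. Poisson summation gives
\[g_N(s)=N^{1/2-s}\sum_{m\in\mathbb{Z}}\int_1^2w(x)x^{-\sigma}e^{-i(t\log x+2\pi mNx)}\,dx.\]
Repeated integration by parts bounds the term $m=0$ by $C_A(1+|t|)^{-A}$. It bounds the other terms by $C_A(|m|N)^{-A}$, since their phases have derivative at least $(2\pi|m|-1)N$ in modulus.

For (c), apply \eqref{eq:mv} to $g_N^k$ and use $\sum_{n\leq x}d_k(n)^2\leq C_kx(\log x)^{k^2-1}$. For (d), it is enough to consider $1\leq r<2$, where we apply Minkowski's inequality and \eqref{eq:harper} to
\[g_N(s)=-N^{-1/2}\int_1^2w'(x)\sum_{n\leq Nx}n^{-s}\,dx.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
In view of Theorem~\ref{thm:main}, only the negative assertions need proof, and for (i) and (ii) we may assume that $0<\sigma<1/2$. We will construct $f=\sum_kB_k$, where $k$ runs over all sufficiently large integers and $B_k$ has a peak at a height $T_k\to\infty$. Consider
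\[X_k=\frac{1}{T_k}\int_{T_k-1}^{T_k+1}|f(\sigma+it)|^q\,dt.\]
If $M_q(\sigma,f)$ exists, then $X_k\to0$. If $[f]_{q,\sigma}<\infty$, then $(X_k)$ is bounded.

\emph{The case $p\geq2$.} For $k\geq p$, put $m=m_k=\lfloor2k/p\rfloor$, and let $N=N_k$ be large. Since $mp\leq2k$, Lemma~\ref{lem:g}~(c) and H\"older's inequality give
\begin{equation}\label{eq:Lambda}
\frac{1}{2T}\int_{-T}^T|g_N(it)|^{mp}\,dt\leq\Lambda=C_k(\log N)^{k^2}\qquad(T\geq N^k).
\end{equation}
The function $|g_N(it)|^{mp}\mathbf{1}_{[-3N^k,3N^k]}(t)$ has integral at most $6N^k\Lambda$. By the weak type inequality, its centered Hardy--Littlewood maximal function exceeds $20\Lambda$ only on a set of measure less than $N^k$. Choose $T_k$ in $[N^k,2N^k]$ such that $-T_k$ is outside this set, and put
\[B_k(s)=N^{-1}g_N(s-iT_k)^m.\]
Then $[B_k]_{p,0}^p\leq20\Lambda N^{-p}$. Indeed, the averages with $T\leq N^k$ are controlled by the maximal function, and the others by \eqref{eq:Lambda} on $[-3T,3T]$.

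This bound tends to $0$ as $N\to\infty$. By Lemma~\ref{lem:sum}~(a) and \eqref{eq:point}, we can therefore choose the $N_k$ successively so that the $B_k$ have disjoint supports and
\begin{itemize}
\item $[B_k]_{p,0}\leq2^{-k}$,
\item $|B_k(s)|\leq2^{-k}$ when $\mre s\geq1/k$ and $|t|\leq1+\max_{l<k}T_l$,
\item $\sum_{l<k}\sup_{\mathbb{C}_0}|B_l|\leq N_k$ and $c_0^{m_k}\geq1/N_k$.
\end{itemize}
The coefficients of $B_k$ are bounded by $\|B_k\|_2\leq[B_k]_{p,0}\leq1$, so $f$ is in $\mathscr{C}^p$ by Lemma~\ref{lem:sum}. For fixed $\sigma$, large $k$, and $|t-T_k|\leq1$, Lemma~\ref{lem:g}~(a) gives
\[|f(\sigma+it)|\geq N_k^{m_k(1/2-\sigma)-2}-N_k-1=T_k^{(1-2\sigma)/p-o(1)},\]
because $m_k/k\to2/p$. Hence $X_k\to\infty$ whenever $q(1-2\sigma)>p$, as required.

\emph{The case $p<2$.} Define $r$ by $1/p=1/r+1/2$. If $p\geq1$ or if $k$ is even, let $Q_k=1$. If $p<1$ and $k$ is odd, let $Q_k=\lambda_kg_k$ with $\lambda_k=1/\|g_k\|_r$. In the latter case $r<2$, so $\lambda_k\to\infty$ by Lemma~\ref{lem:g}~(d). In both cases $\|Q_k\|_r=1$ and $|Q_k|\leq Q_k(0)$ in $\overline{\mathbb{C}_0}$. For large $N=N_k$, we put
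\[T_k=\big(Q_k(0)N^{1/2}\big)^p\qquad\text{and}\qquad B_k(s)=(Q_kg_N)(s-iT_k).\]
For fixed $k$, we have $T_k\to\infty$ and $T_k/N\to0$ as $N\to\infty$. Let $\mu_k(T)$ be the average of $|B_k(it)|^p$ over $[-T,T]$. We estimate it in three ranges, always assuming that $N$ is large in terms of $k$.

First, Lemma~\ref{lem:g}~(b) with $A>1/p$ shows that
\begin{equation}\label{eq:low}
|B_k(s)|\leq C_AT_k^{1/p-A}\leq2^{-k}\qquad(0\leq\mre s\leq1,\ |t|\leq T_k/2).
\end{equation}
In particular, $\mu_k(T)\leq2^{-kp}$ for $T\leq T_k/2$.

Second, if $T\geq T_k/2$, then
\[\mu_k(T)\leq\frac{1}{2T}\int_{-3T}^{3T}|Q_k(it)g_N(it)|^p\,dt\leq C,\]
with $C$ independent of $k$. Indeed, if $3T\leq N$, then Lemma~\ref{lem:g}~(b) with $A=2/p$ bounds the integral by $CT_k$. If $3T>N$, then the average of $|Q_k(it)|^r$ over $[-3T,3T]$ is at most $2$, and we use H\"older's inequality and Lemma~\ref{lem:g}~(c) for the mean square.

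Third, Lemma~\ref{lem:g}~(d) gives
\[\lim_{T\to\infty}\mu_k(T)\leq Q_k(0)^p\|g_N\|_p^p<2^{-kp}.\]
Once $N_k$ is fixed, there is therefore $U_k\geq T_k+1$ such that $\mu_k(T)\leq2^{-kp}$ for all $T\geq U_k$.

Choose the $N_k$ successively so large that, in addition, the $B_k$ have disjoint supports and coefficients bounded by $1$, and
\[T_k\geq2U_{k-1}\qquad\text{and}\qquad\sum_{l<k}\sup_{\mathbb{C}_0}|B_l|\leq\log N_k.\]
The intervals $(T_k/2,U_k)$ are then disjoint. For each $T$, we thus have $\mu_k(T)\leq2^{-kp}$ for all but at most one $k$, and $\mu_k(T)\leq C$ for the exception. By Lemma~\ref{lem:sum}, $f$ is in $\mathscr{C}^p$.

Let $|t-T_k|\leq1$. By \eqref{eq:low}, $|f(\sigma+it)|\geq|B_k(\sigma+it)|-\log N_k-1$. If $Q_k=1$, then Lemma~\ref{lem:g}~(a) gives, for large $k$,
\[|f(\sigma+it)|\geq cN_k^{1/2-\sigma}=cT_k^{(1-2\sigma)/p}.\]
Hence $X_k$ does not tend to $0$ if $q(1-2\sigma)\geq p$, and it is unbounded if $q(1-2\sigma)>p$. If $p<1$ and $k$ is odd, then $T_k^{1/p}\leq C\lambda_k(kN_k)^{1/2}$, so
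\[|f(\sigma+it)|\geq c\lambda_k(kN_k)^{1/2-\sigma}\geq c\lambda_k^{2\sigma}T_k^{(1-2\sigma)/p}.\]
In this case $X_k$ is unbounded also when $q(1-2\sigma)=p$. This proves (i) and (ii).

For (iii), let $p<1$, let $k$ be large and even, and write $N=N_k$. On the range $3N/2\leq n\leq3N/2+N/T_k$, the coefficients of $f$ are $a_n=N^{-1/2}w(n/N)n^{iT_k}$. Here $w(n/N)\geq1/2$, and the argument of $n^{iT_k}$ varies by at most $2/3$. The sum of $a_nn^{-(1-p)/2}$ over this range therefore has modulus at least
\[cN^{-1/2}N^{-(1-p)/2}N/T_k=c,\]
so the series diverges.
\end{proof}

\section{Weaker forms of Carlson's condition}\label{sec:weak}
The following lemma is a version of the Phragm\'en--Lindel\"of argument in \cite{BK2025}*{Section~2}. We take a logarithm in order to allow doubly exponential growth.

\begin{lemma}\label{lem:pl}
Let $g$ be analytic near the strip $\sigma_1\leq\sigma\leq\sigma_2$ and satisfy $\log|g(s)|\leq Ce^{\gamma|t|}$ there, where $\gamma(\sigma_2-\sigma_1)<\pi$. If $[g]_{p,\sigma}$ is finite for $\sigma=\sigma_1$ and $\sigma=\sigma_2$, then it is bounded for $\sigma_1\leq\sigma\leq\sigma_2$.
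\end{lemma}
\begin{proof}
An integral of logarithmically subharmonic functions is logarithmically subharmonic. Hence, for each $T\geq1$, the function
\[U_T(z)=\log\left(\frac{1}{2T}\int_{-T}^T|g(z+it)|^p\,dt\right)-\log|z-\sigma_1+1|\]
is subharmonic in the strip, and $U_T(x+iy)\leq C_Te^{\gamma|y|}$. By \eqref{eq:shift}, it is bounded above on the two boundary lines by a constant independent of $T$. The Phragm\'en--Lindel\"of principle extends this bound to the strip, and we take $z=\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
For (a), let $(I_k)$ be intervals with $|I_k|\to\infty$ along which the lower limit $L$ is attained. Fix $\sigma>0$, and choose $R>\max(\sigma,\sigmaa(f))$ and $R-\sigma<r_1<r_2<R$. We use the Taylor polynomials
\[P_J(s)=\sum_{m<J}\frac{f^{(m)}(R+s)}{m!}(\sigma-R)^m=\sum_{n=1}^\infty\frac{a_n}{n^{R+s}}\sum_{m<J}\frac{((R-\sigma)\log n)^m}{m!}.\]
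Their coefficients are absolutely summable and tend to $a_nn^{-\sigma}$ as $J\to\infty$. With $\rho=(R-\sigma)/r_1<1$, Cauchy's estimates and the sub-mean value property give
\begin{align*}
|f(\sigma+it)-P_J(it)|^p&\leq C\rho^{Jp}\max_{|z-R|=r_1}|f(z+it)|^p\\
&\leq C\rho^{Jp}\iint_{|z-R|\leq r_2}|f(z+it)|^p\,dx\,dy.
\end{align*}
Let $I_k'$ be $I_k$ with a piece of length $R$ removed from each end. The average of the double integral over $t$ in $I_k'$ is bounded as $k\to\infty$. Lemma~\ref{lem:approx} therefore applies with the intervals $I_k'$, and shows that $H_\sigma f$ is in $\mathscr{H}^p$ with $\|H_\sigma f\|_p^p\leq L$. Now use Lemma~\ref{lem:bp}.

For (b), note that \eqref{eq:limsup} implies $[f]_{p,\sigma}<\infty$ for each $\sigma>0$. Fix $\kappa>0$. The half-plane $\mathbb{C}_\kappa$ is covered by a half-plane in which $f$ is bounded and finitely many strips that are thin enough for Lemma~\ref{lem:pl}. Hence $H_\kappa f$ is in $\mathscr{C}^p$ for every $\kappa>0$. Applying Theorem~\ref{thm:main} to $H_\kappa f$ with $\kappa$ small, we get all the assertions except those concerning $\|f\|_p$. These follow from Lemma~\ref{lem:bp}, since $\|H_\sigma f\|_p=M_p(\sigma,f)$ is bounded by \eqref{eq:limsup}.
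\end{proof}

To prove Theorem~\ref{thm:growth}, we glue two unrelated analytic functions across a channel that every vertical line eventually leaves. We then correct the result so that it becomes a Dirichlet series. Related uses of the $\overline\partial$ equation and of discretized Laplace transforms can be found in the work of Olsen and Saksman~\cite{OS2012} and of Seip~\cite{Seip2013}.

The gluing relies on H\"ormander's theorem \cite{Hormander1990}*{Theorem~4.4.2}. If $W$ is subharmonic in a plane domain and $v$ is a function for which the right-hand side below is finite, then $\overline\partial u=v$ has a solution with
\begin{equation}\label{eq:hormander}
\iint\frac{|u|^2e^{-W}}{(1+|s|^2)^2}\,d\sigma\,dt\leq\iint|v|^2e^{-W}\,d\sigma\,dt.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Fix an integer $k\geq3$ with $2k\geq p$, and put $b=1/(4k)$. The entire function $Z(s)=\zeta(1+s)-1/s$ is $O(1+|t|)$ for $\sigma\geq-1/2$ and is bounded for $\sigma\geq1$. The $2k$th mean value of $\zeta$ exists on the line $\mre s=1-2b$, since $1-2b>1-1/k$ (see \cite{Titchmarsh1986}*{Theorem~7.7}). Lemma~\ref{lem:pl} then shows that
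\begin{equation}\label{eq:Z}
\sup_{\sigma\geq-2b}[Z]_{2k,\sigma}<\infty.
\end{equation}

\emph{The weight.} Choose a smooth even function $\gamma\geq4/b$ that increases to $\infty$ on $[0,\infty)$ so slowly that $|\gamma'|,|\gamma''|\leq1$ and $\gamma(t+1)=o(\omega(t))$ as $t\to\infty$. Put
\[V(t)=\int_0^t\gamma(y)\,dy,\qquad\xi(s)=(\sigma-b)\gamma(t),\qquad\Omega=\{s:1\leq\xi(s)\leq2\}.\]
The channel $\Omega$ lies in the strip $b<\sigma\leq3b/2$. Let $\eta(\xi)=\sin^2(\pi\xi)$ for $1\leq\xi\leq2$, and let $\eta(\xi)=0$ otherwise. We claim that
\[W(s)=\cosh(10V(t))\,\eta(\xi(s))\]
is subharmonic. Since $\eta'$ is Lipschitz, it suffices to compute the Laplacian in the interior of $\Omega$. For $\beta=\pm10$, we find that
\[\frac{\Delta\big(e^{\beta V}\eta(\xi)\big)}{e^{\beta V}\gamma^2}=\Big(1+\frac{\xi^2\gamma'^2}{\gamma^4}\Big)\eta''+\Big(\beta^2+\frac{\beta\gamma'}{\gamma^2}\Big)\eta+\xi\Big(\frac{2\beta\gamma'}{\gamma^2}+\frac{\gamma''}{\gamma^3}\Big)\eta'.\]
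We have $\gamma\geq48$, $\eta''=2\pi^2-4\pi^2\eta$, and $|\eta'|\leq\pi$. The three terms are thus at least $19-40\eta$, $99\eta$, and $-1$, respectively, and the claim follows.

\emph{The gluing.} Consider
\[g(s)=\frac{1}{1-2^{b/2-s}}\qquad\text{and}\qquad h(s)=\cos\log\log(s+4),\]
which are analytic and bounded in $\mathbb{C}_b$ and $\mathbb{C}_{-1}$, respectively. Let $\chi$ be a smooth function with $\chi(\xi)=0$ for $\xi\leq4/3$ and $\chi(\xi)=1$ for $\xi\geq5/3$. Then
\[\Phi_0=\chi(\xi)g+(1-\chi(\xi))h\]
is smooth and bounded in $\mathbb{C}_{-1}$. The function $v=(s+2)^6\,\overline\partial\Phi_0$ has polynomial growth and is supported where $4/3\leq\xi\leq5/3$. On this set, $W\geq\frac34\cosh(10t)$.

Let $\varepsilon>0$. By dominated convergence, there is $\lambda>0$ such that $\iint|v|^2e^{-\lambda W}\leq\varepsilon^2$. Let $u$ be the solution in $\mathbb{C}_{-1}$ provided by \eqref{eq:hormander} for the weight $\lambda W$, and put
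\[G=-u/(s+2)^6\qquad\text{and}\qquad\Phi=\Phi_0+G.\]
Then $\Phi$ is analytic in $\mathbb{C}_{-1}$. Outside $\Omega$, the function $G$ is analytic and $W=0$. If $s$ is in $\mathbb{C}_0$ and the disc of radius $\rho\leq1/2$ about $s$ misses $\Omega$, then the sub-mean value property gives
\begin{equation}\label{eq:G}
|G(s)|\leq C\varepsilon\rho^{-1}(1+|s|)^{-4},
\end{equation}
with $C$ absolute. We may take $\rho=b/4$ if $\sigma\geq2b$. If $\sigma\leq b$, we may take $\rho^{-1}=2\gamma(|t|+1)\leq C(1+|t|)$. If $\sigma>b$ is fixed and $|t|$ is large, we may take $\rho$ independent of $t$. It follows that, for each fixed $\sigma$ and as $|t|\to\infty$,
\begin{equation}\label{eq:sides}
\Phi(\sigma+it)=\begin{cases}h(\sigma+it)+o(1)&\text{if }0<\sigma\leq b,\\ g(\sigma+it)+o(1)&\text{if }\sigma>b.\end{cases}
\end{equation}
For an arbitrary $s$ in $\mathbb{C}_0$, the sub-mean value property of $|\Phi|^2$ on the disc of radius $1/2$ and \eqref{eq:hormander} yield
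\[|\Phi(s)|^2\leq C\exp\big(\lambda\cosh(10V(|t|+1))\big).\]
Since $V(t+1)\leq(t+1)\gamma(t+1)=o(t\omega(t))$ as $t\to\infty$, the function $\Phi$ obeys the growth bound of the theorem.

\emph{The correction.} For $s$ in $\mathbb{C}_0$, define
\[E(s)=\int_{-\infty}^\infty G(2b+iy)\,Z(s-2b-iy)\,\frac{dy}{2\pi}.\]
By \eqref{eq:G}, $E$ is analytic and $E(s)=O(1+|t|)$. Minkowski's inequality, \eqref{eq:shift}, and \eqref{eq:Z} show that
\begin{equation}\label{eq:E}
[E]_{p,\sigma}\leq[E]_{2k,\sigma}\leq C_0\varepsilon\qquad(\sigma>0),
\end{equation}
where $C_0$ depends only on $k$. We set $f=\Phi+E$. This function obeys the required growth bound, and it satisfies \eqref{eq:limsup} by \eqref{eq:sides} and \eqref{eq:E}.

If $\sigma>2b$, we expand $\zeta$ in its Dirichlet series and apply Cauchy's formula to the term $-1/s$ of $Z$. This gives
\[E(s)=\sum_{n=1}^\infty\frac{b_n}{n^s}-G(s),\qquad b_n=\frac1n\int_{-\infty}^\infty G(2b+iy)\,n^{2b+iy}\,\frac{dy}{2\pi}=O(n^{2b-1}).\]
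Since $\Phi=g+G$ in $\mathbb{C}_{2b}$, we have
\[f(s)=\sum_{j=0}^\infty2^{jb/2}\,2^{-js}+\sum_{n=1}^\infty b_nn^{-s}\]
there. Hence $f$ is in $\mathscr{D}$. Its coefficient at $n=2^j$ is $n^{b/2}+O(1)$, so by \eqref{eq:coeff} it is not in $\mathscr{H}^r$ for any $r>0$.

Finally, let $0<\sigma\leq b$. As $T\to\infty$, we have $h(\sigma+it)=\cos\log\log T+o(1)$ uniformly for $T/\log T\leq|t|\leq T$. With $\nu=\min(p,1)$, it follows from \eqref{eq:sides} and \eqref{eq:E} that
\[\left|\left(\frac{1}{2T}\int_{-T}^T|f(\sigma+it)|^p\,dt\right)^{\nu/p}-|\cos\log\log T|^\nu\right|\leq(C_0\varepsilon)^\nu+o(1).\]
If $\varepsilon$ was chosen so that $(C_0\varepsilon)^\nu<1/2$, then $M_p(\sigma,f)$ does not exist.
\end{proof}

\end{document}
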